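\documentclass[onecolumn,oneside,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\Prob}{Prob}
\newcommand{\Dmin}{D_{\min}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}

\begin{document}

\title{A Short Proof of the Generalized Asymptotic Equipartition Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a string $X_1^n$ from a stationary ergodic source be compared with an
independent random codeword $Y_1^n$. The generalized asymptotic equipartition
property (AEP) says that, given $X_1^n$, the probability of a match within
distortion $D$ decays exponentially, at a rate given by a relative entropy
minimization. Harrison determined exactly when this is true, and what happens
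when it is not, for abstract alphabets, unbounded distortion measures, all
distortion levels, and codebooks with memory. We give a short proof of his
theorem in the same generality. The distortion constraint is replaced by a
piecewise linear penalty, to which the subadditive ergodic theorem applies
directly. One estimate for this penalty then controls both the matching
probability and the rate function. The proof needs no differentiability, strict
convexity, G\"artner--Ellis theorem, block approximation, or outside results on
the recurrence of random walks.
\end{abstract}

\section{Introduction}

Consider a random codebook that is used to describe a source string
$X_1^n=(X_1,\ldots,X_n)$ to within distortion $D$, its codewords being drawn
from a distribution $Q_n$. The number of codewords required is roughly the
reciprocal of $Q_n(B_n(X_1^n,D))$, where $B_n(X_1^n,D)$ is the set of acceptable
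reproductions of $X_1^n$. Estimates of this probability go back to Shannon
\cite{Sha}. The \emph{generalized AEP} is the assertion that
\begin{equation}\label{e:aep}
-\frac1n\log Q_n\bigl(B_n(X_1^n,D)\bigr)
\end{equation}
converges almost surely (a.s.) to a constant, defined by minimizing relative
entropy under a distortion constraint.

Results of this kind were proved in connection with pattern matching and
mismatched codebooks in \cite{LS,YK,DK99,Chi1,Chi2}; see \cite{DK02} for a
survey. They assume boundedness or moment conditions on the distortion measure,
and they leave out the critical level $\Dmin$ below which the rate is infinite.
Harrison \cite{Har03,Har} removed both restrictions. He showed that the lower
limit of \eqref{e:aep} is always the expected one, that the limit can fail to
exist only at $\Dmin$, and that it fails there under an explicit condition.

His proof is the only one we know of at this level of generality. It develops the
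differentiability and strict convexity of a logarithmic moment generating
function and its dual, identifies the dual with the rate function, and derives a
one-sided G\"artner--Ellis theorem. Strict convexity is not established for
codebooks with memory, so these are approximated by independent blocks. The
blocked source need not be ergodic, which forces a further conditioning on its
invariant $\sigma$-field. The level $\Dmin$ is treated with theorems of Kesten
\cite{Kes} and Berbee \cite{Ber}. The ergodic theorems of Birkhoff and Kingman
are used throughout.

The purpose of this paper is to show that the two ergodic theorems are enough.
The results in Sections~\ref{s:rate}--\ref{s:memory} are all Harrison's; our
contribution is the proof. Kingman's theorem cannot be applied to \eqref{e:aep}
itself, which may be infinite with positive probability for every $n$ and $D$
even though the rate is finite for large $D$.\footnote{Take an i.i.d.\ Gaussian
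source, squared error, and the codeword that is identically zero.} We therefore
replace the indicator of the ball by
\[ e^{-t(Z_n-nu)^+}, \]
where $Z_n$ is the total distortion, $u$ is slightly less than $D$, and $t$ is
large. The negative logarithm of its average over the codeword is subadditive up
to a constant, and it is integrable unless the rate function is identically
infinite. Its growth rate is convex in $u$, and a supporting line bounds that rate
by the convex dual. The same bound applies to the relative entropy minimization,
so no separate duality theorem is needed.

The ingredients have a long history. The approach to large deviations through
subadditivity and convex duality is due to Lanford \cite{Lan} and Bahadur and
Zabell \cite{BZ}. Our Lemma~\ref{l:key} is modeled on the proof of Cram\'er's
theorem by Cerf and Petit \cite{CP}; see \cite[Thm.~1.3]{GM} for such an argument
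in an ergodic environment. Subadditivity was applied to distortion balls by
{\L}uczak and Szpankowski \cite{LS} and by Chi \cite{Chi2}, for bounded distortion
measures. Exponentials of concave Lipschitz functions replace indicators in Bryc's
treatment of mixing sequences \cite{Bry}, \cite[Sec.~6.4]{DZ}. From \cite{Har} we
keep the Chernoff-type lower bound, and the reduction of the case $D=\Dmin$ to the
sign of a random walk.

Sections~\ref{s:rate} and \ref{s:aep} state the results for memoryless codebooks,
and Section~\ref{s:memory} states them for codebooks with memory. They are proved
together in Section~\ref{s:proofs}.

\section{The rate function}\label{s:rate}

The source alphabet $S$ and the reproduction alphabet $T$ are Borel spaces, and
$\rho:S\times T\to[0,\infty)$ is measurable. Throughout, $(X_n)_{n\ge1}$ is a
stationary ergodic process in $S$ with $X_1\sim P$, $Q$ is a probability
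distribution on $T$, and $D$ is a real number. Logarithms are natural, limits of
nonnegative quantities are taken in $[0,\infty]$, $\inf\emptyset=\infty$,
$0\cdot\infty=0$, and i.o.\ means infinitely often. For a distribution $Q_n$ on
$T^n$, put
\begin{gather*}
\rho_n(x_1^n,y_1^n):=\frac1n\sum_{k=1}^n\rho(x_k,y_k),\qquad
B_n(x_1^n,D):=\{y_1^n:\rho_n(x_1^n,y_1^n)\le D\},\\
L_n(x_1^n,Q_n,D):=-\frac1n\log Q_n\bigl(B_n(x_1^n,D)\bigr).
\end{gather*}
Writing $H(\cdot\|\cdot)$ for relative entropy, define
\[
R(P,Q,D):=\inf_W H(W\|P\times Q),\qquad
\Dmin(P,Q):=\inf\{D:R(P,Q,D)<\infty\},
\]
where $W$ ranges over the distributions on $S\times T$ with first marginal $P$ and
$E_W\rho\le D$. The rate function has the following dual form.\footnote{It is also
shown in \cite{Har} that the infimum over $W$ is attained when some $W$ is
admissible. We do not need this. It is an instance of \cite[Thm.~2.1]{Csi}:
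relative entropy attains its infimum, if finite, on any convex set of
distributions that is closed in total variation.}

\begin{prop}\label{p:dual}
For every $D$,
\[
R(P,Q,D)=\sup_{t\ge0}\Bigl[-E\log\int e^{-t\rho(X_1,y)}Q(dy)-tD\Bigr].
\]
\end{prop}

Let $P_{x_1^n}$ be the empirical distribution of $x_1^n$, and let $Q^n$ be the
$n$-fold product of $Q$.

\begin{thm}\label{t:liminf}
For every $D$, almost surely,
\[ \liminf_{n\to\infty}L_n(X_1^n,Q^n,D)=R(P,Q,D). \]
The same is true of $R(P_{X_1^n},Q,D)$ in place of $L_n(X_1^n,Q^n,D)$.
\end{thm}

\section{Validity of the generalized AEP}\label{s:aep}

Whether the lower limit is a limit depends on the least distortion that the
codebook can offer a source letter,
\[ \rho_Q(x):=\essinf_{y\sim Q}\rho(x,y). \]

\begin{thm}\label{t:iff}
The sequence $L_n(X_1^n,Q^n,D)$ has positive probability of failing to converge if
and only if
\[
0<D=\Dmin(P,Q)<\infty,\qquad R(P,Q,D)<\infty,\qquad
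\rho_Q(X_1)\text{ is not a.s.\ constant}.
\]
When these three conditions hold,
\begin{subequations}\label{e:path}
\begin{gather}
\Prob\{L_n(X_1^n,Q^n,D)=\infty\text{ i.o.}\}>0,\\
\Prob\{L_n(X_1^n,Q^n,D)<\infty\text{ i.o.}\}=1,\\
\lim_{m\to\infty}L_{N_m}(X_1^{N_m},Q^{N_m},D)=R(P,Q,D)\quad\text{a.s.},
\end{gather}
\end{subequations}
where $N_1<N_2<\cdots$ are the indices at which the sequence is finite. Almost
surely, these are exactly the $n$ with $\sum_{k=1}^n\rho_Q(X_k)\le nD$. Each
assertion is also true of $R(P_{X_1^n},Q,D)$ in place of $L_n(X_1^n,Q^n,D)$.
\end{thm}

\section{Codebooks with memory}\label{s:memory}

Let $\PP$ be the law of the source. Let $(Y_n)_{n\ge1}$ be a stationary process in
$T$, independent of the source, with law $\QQ$ and $Y_1\sim Q$. Write $P_n$ and
$Q_n$ for the laws of $X_1^n$ and $Y_1^n$. As in \cite{Har}, we assume that there is
a constant $C\in[1,\infty)$ such that
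\begin{equation}\label{e:mix}
C^{-1}\QQ(A)\QQ(B)\le\QQ(A\cap B)\le C\,\QQ(A)\QQ(B)
\end{equation}
for all $n$, $A\in\sigma(Y_1^n)$ and $B\in\sigma(Y_{n+1}^\infty)$. Memoryless
codebooks are the case $C=1$. For a distribution $\mu$ on $S^n$, define
\[ R_n(\mu,Q_n,D):=\frac1n\inf_W H(W\|\mu\times Q_n), \]
where $W$ ranges over the distributions on $S^n\times T^n$ with first marginal
$\mu$ and $E_W\rho_n\le D$. Let $\delta_{x_1^n}$ be the point mass at $x_1^n$.

\begin{thm}\label{t:mix}
The limit $R_\infty(\PP,\QQ,D):=\lim_nR_n(P_n,Q_n,D)$ exists for every $D$.
Theorems~\ref{t:liminf} and \ref{t:iff} hold with $Q_n$,
$R_n(\delta_{X_1^n},Q_n,D)$ and $R_\infty(\PP,\QQ,D)$ in place of $Q^n$,
$R(P_{X_1^n},Q,D)$ and $R(P,Q,D)$, respectively.
\end{thm}

The dual formula extends as well. Here and below, $E_Y$ averages over the codeword
with the source held fixed.

\begin{prop}\label{p:dualmix}
For $t\ge0$ the limit
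\[ \Phi(t):=\lim_{n\to\infty}-\frac1nE\log E_Ye^{-tn\rho_n(X_1^n,Y_1^n)} \]
exists, and $R_\infty(\PP,\QQ,D)=\sup_{t\ge0}[\Phi(t)-tD]$ for every $D$. Moreover,
$\inf\{D:R_\infty(\PP,\QQ,D)<\infty\}=\Dmin(P,Q)$.
\end{prop}

\section{Proofs}\label{s:proofs}

We work in the setting of Section~\ref{s:memory} and specialize at the end. Let
$\theta$ be the left shift, acting on both sequences. We use the following two
theorems about functions of the source \cite[Thms.~10.6 and 10.22]{Kal}.

\emph{Birkhoff's theorem.} If $a$ is integrable or nonnegative, then
$n^{-1}\sum_{k=0}^{n-1}a\circ\theta^k\to Ea$ a.s. In particular, the shifted source
a.s.\ visits any given set of positive probability infinitely often.

\emph{Kingman's theorem.} If $a_n\ge0$, $Ea_1<\infty$ and
$a_{n+m}\le a_n+a_m\circ\theta^n$ for all $n,m$, then $Ea_n/n$ converges to a finite
constant, and $a_n/n$ converges a.s.\ to the same constant.

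Put
\[
\kappa:=\log C,\qquad Z_n:=\sum_{k=1}^n\rho(X_k,Y_k),\qquad
r_n:=\sum_{k=1}^n\rho_Q(X_k).
\]
We also regard $Z_n$ and $r_n$ as functions on $S^n\times T^n$. Since each $Y_k$ has
law $Q$, for every source string we have $Z_n\ge r_n$ with $Q_n$-probability one.

\subsection{Penalties}\label{s:pen}

A \emph{penalty} of length $n$ is a measurable function
$\psi:S^n\times T^n\to[0,\infty]$. It determines a nonnegative function of the source
string,
\[ F[\psi]:=-\log E_Ye^{-\psi}, \]
which increases with $\psi$. The link with relative entropy is the classical Gibbs
variational formula.

\begin{lem}\label{l:gibbs}
For every distribution $\mu$ on $S^n$ and every penalty $\psi$ of length $n$,
\[ E_\mu F[\psi]=\min_W\bigl\{H(W\|\mu\times Q_n)+E_W\psi\bigr\}, \]
where $W$ ranges over all distributions on $S^n\times T^n$ with first marginal $\mu$.
\end{lem}

\begin{IEEEproof}
Suppose that the expression in braces is finite, and let $w$ be the density of $W$
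with respect to $\mu\times Q_n$. For $\mu$-almost every source string $E_Yw=1$, and
Jensen's inequality gives
\[
E_Y[w(\log w+\psi)]\ge-\log E_Y\bigl[e^{-\psi}\ind\{w>0\}\bigr]\ge F[\psi].
\]
Integrating over $\mu$ shows that the expression in braces is at least
$E_\mu F[\psi]$. If $E_\mu F[\psi]$ is finite, equality holds for
$w=e^{F[\psi]-\psi}$. If it is infinite, equality holds for every $W$.
\end{IEEEproof}

Condition \eqref{e:mix} extends from indicators to nonnegative functions. So for
penalties $\psi$ and $\psi'$ of lengths $n$ and $m$,
\begin{equation}\label{e:add}
F[\psi]+F[\psi']\circ\theta^n-\kappa\;\le\;F[\psi+\psi'\circ\theta^n]
\;\le\;F[\psi]+F[\psi']\circ\theta^n+\kappa .
\end{equation}
We use three sequences of penalties. For $t,u\ge0$, let
\begin{align*}
f_n(t)&:=F[tZ_n],\\
g_n(t,u)&:=F[t(Z_n-nu)^+],\\
h_n&:=F[\infty\cdot\ind\{Z_n>r_n\}]=-\log Q_n\{Z_n=r_n\}.
\end{align*}
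In each case the penalties satisfy $\psi_{n+m}\le\psi_n+\psi_m\circ\theta^n$. By
\eqref{e:add}, Kingman's theorem therefore applies to each of $f_n(t)+\kappa$,
$g_n(t,u)+\kappa$ and $h_n+\kappa$, provided that its first term is integrable.

\subsection{The linear penalty and its dual}

\begin{lem}\label{l:lin}
For each $t\ge0$, $Ef_n(t)/n$ converges to some $\Phi(t)\in[0,\infty]$, and
$f_n(t)/n\to\Phi(t)$ a.s. Define
\[ I(D):=\sup_{t\ge0}[\Phi(t)-tD],\qquad D_*:=\inf\{D:I(D)<\infty\}. \]
If $Ef_1(t)=\infty$ for some $t$, then $D_*=\infty$. Otherwise $D_*=Er_1<\infty$ and
\begin{equation}\label{e:fekete}
|Ef_n(t)-n\Phi(t)|\le\kappa\qquad\text{for all $n$ and $t$.}
\end{equation}
\end{lem}

\begin{IEEEproof}
By \eqref{e:add}, $f_n(t)\ge\sum_{k=0}^{n-1}f_1(t)\circ\theta^k-n\kappa$. If
$Ef_1(t)=\infty$, this and Birkhoff's theorem give both limits with $\Phi(t)=\infty$,
and then $I\equiv\infty$. If $Ef_1(t)<\infty$, Kingman's theorem gives both limits. In
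that case \eqref{e:add} also gives $|Ef_{kn}(t)-kEf_n(t)|\le k\kappa$, and
\eqref{e:fekete} follows on dividing by $k$ and letting $k\to\infty$.

Suppose that $Ef_1(t)<\infty$ for all $t$. As $t\uparrow\infty$,
\[ f_1(t)/t=-\log\bigl\|e^{-\rho(X_1,\cdot)}\bigr\|_{L^t(Q)}\;\downarrow\;r_1 . \]
Dominated convergence and \eqref{e:fekete} with $n=1$ give
$\Phi(t)/t\to Er_1<\infty$. Since $\Phi$ is finite and nondecreasing, $I(D)$ is finite
for $D>Er_1$ and infinite for $D<Er_1$.
\end{IEEEproof}

The function $I$ is nonnegative and convex. It is finite on $(D_*,\infty)$, and hence
continuous there.

\subsection{A large deviations estimate}

The next lemma is the main step.

\begin{lem}\label{l:key}
Suppose that $D_*<\infty$, and fix $t>0$. For each $u\ge0$, $Eg_n(t,u)/n$ converges to
a finite constant $G(u)$, and $g_n(t,u)/n\to G(u)$ a.s. Furthermore,
\[ G(d)\le I(d)\qquad\text{for all }d>0. \]
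\end{lem}

\begin{IEEEproof}
We have $g_1(t,u)\le f_1(t)$, which is integrable by Lemma~\ref{l:lin}, so Kingman's
theorem gives the limits. For $u,v\ge0$, the inequality $(a+b)^+\le a^++b^+$ and
\eqref{e:add} give
\[
Eg_{n+m}\Bigl(t,\frac{nu+mv}{n+m}\Bigr)\le Eg_n(t,u)+Eg_m(t,v)+\kappa .
\]
Letting $n,m\to\infty$ in a fixed ratio shows that $G$ satisfies the convexity
inequality for rational weights. Since $G$ is nonincreasing, it is convex on
$[0,\infty)$. It thus has a supporting line at $d$, of slope $-\tau\le0$:
\begin{equation}\label{e:support}
G(u)+\tau u\ge K:=G(d)+\tau d\qquad\text{for all }u\ge0 .
\end{equation}

Fix $s>\tau$, $\epsilon>0$, and an integer $k\ge1$ with $sk\epsilon\ge K$. Then
\[
e^{-sZ_n}\le e^{-nK}+\sum_{j=1}^ke^{-ns(j-1)\epsilon}\,e^{-t(Z_n-nj\epsilon)^+}.
\]
Indeed, the first term on the right suffices if $Z_n>nk\epsilon$, and the $j$th summand
suffices if $n(j-1)\epsilon\le Z_n\le nj\epsilon$. Apply $-n^{-1}\log E_Y$ to both sides
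and let $n\to\infty$. The number of terms is fixed, so the a.s.\ limits of $f_n/n$ and
$g_n/n$ give
\[
\Phi(s)\ge\min\Bigl\{K,\ \min_{1\le j\le k}\bigl[G(j\epsilon)+sj\epsilon\bigr]-s\epsilon\Bigr\}
\ge K-s\epsilon ,
\]
where the last step uses \eqref{e:support} and $s>\tau$. Hence
$I(d)\ge\Phi(s)-sd\ge G(d)-(s-\tau)d-s\epsilon$. Let $\epsilon\downarrow0$ and
$s\downarrow\tau$.
\end{IEEEproof}

\subsection{The generalized AEP}

Fix $D$. We compare the three sequences
\[
L_n:=L_n(X_1^n,Q_n,D),\qquad \hat R_n:=R_n(\delta_{X_1^n},Q_n,D),\qquad
\bar R_n:=R_n(P_n,Q_n,D)
\]
with $I(D)$.

\subsubsection{The lower bound}

Conditioning $Q_n$ on $B_n(X_1^n,D)$, when this ball has positive probability, gives a
distribution of relative entropy $nL_n$ that meets the distortion constraint. Thus
$\hat R_n\le L_n$. Combining this with Lemma~\ref{l:gibbs} for $\psi=tZ_n$, we get
\begin{equation}\label{e:chain}
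L_n\ge\hat R_n\ge\frac{f_n(t)}n-tD,\qquad \bar R_n\ge\frac{Ef_n(t)}n-tD
\qquad(t\ge0).
\end{equation}
Let $n\to\infty$, and take the supremum over a countable set of $t$ that approaches the
supremum defining $I(D)$. By Lemma~\ref{l:lin},
\begin{equation}\label{e:lower}
\liminf_nL_n\ge\liminf_n\hat R_n\ge I(D)\quad\text{a.s.},\qquad
\liminf_n\bar R_n\ge I(D).
\end{equation}
If $I(D)=\infty$, all three sequences therefore converge to $I(D)$. Assume from now on
that $I(D)<\infty$, so that $D\ge D_*=Er_1\ge0$.

\subsubsection{The upper bound when $D>D_*$}

Choose $d\in(D_*,D)$, and then $t>0$ so large that $t(D-d)>I(d)$. Let
$\psi_n:=t(Z_n-nd)^+$. By Lemma~\ref{l:key},
\begin{equation}\label{e:gap}
G(d)\le I(d)<t(D-d).
\end{equation}
Averaging the inequality $e^{-\psi_n}\le\ind\{Z_n\le nD\}+e^{-nt(D-d)}$ over the
codeword gives
\[ e^{-g_n(t,d)}\le e^{-nL_n}+e^{-nt(D-d)}. \]
By \eqref{e:gap}, the last term is a.s.\ eventually less than half of the left side. So
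$\limsup_nL_n\le G(d)\le I(d)$ a.s.

Next, Lemma~\ref{l:gibbs} provides a distribution $W_n$ with first marginal $P_n$ and
\[ H(W_n\|P_n\times Q_n)+E_{W_n}\psi_n=Eg_n(t,d). \]
Both terms on the left are nonnegative. By \eqref{e:gap}, the right side is at most
$nt(D-d)$ for large $n$, and then
\[ E_{W_n}Z_n\le nd+t^{-1}E_{W_n}\psi_n\le nD . \]
Thus $W_n$ meets the distortion constraint, and $\bar R_n\le Eg_n(t,d)/n$. So
$\limsup_n\bar R_n\le I(d)$ as well.

Let $d\uparrow D$ along a sequence. The continuity of $I$ and \eqref{e:lower} show that
$\bar R_n\to I(D)$, and that $L_n$ and $\hat R_n$ converge a.s.\ to $I(D)$.

\subsubsection{The case $D=D_*$}

Here $Er_n=nD$. Since $Z_n\ge r_n$ with $Q_n$-probability one,
\begin{equation}\label{e:mono}
0\le f_n(t)-tr_n=-\log E_Ye^{-t(Z_n-r_n)}\;\uparrow\;h_n\qquad\text{as }t\uparrow\infty .
\end{equation}
Monotone convergence and \eqref{e:fekete} give
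\[ Eh_n=\sup_{t\ge0}\,[Ef_n(t)-ntD]\le nI(D)+\kappa . \]
Hence each $h_n$ is a.s.\ finite, and by Kingman's theorem $h_n/n$ converges a.s.\ to a
constant that is at most $I(D)$. Given $X_1^n$, condition $Q_n$ on $\{Z_n=r_n\}$. The
resulting joint distribution has expected distortion $D$ and relative entropy $Eh_n$.
So $\bar R_n\le I(D)+\kappa/n$, and $\bar R_n\to I(D)$ by \eqref{e:lower}.

For the other two sequences we have, almost surely,
\begin{equation}\label{e:dich}
\begin{aligned}
\hat R_n\le L_n\le h_n/n<\infty&\qquad\text{if }r_n\le nD,\\
\hat R_n=L_n=\infty&\qquad\text{if }r_n>nD.
\end{aligned}
\end{equation}
The first line holds because the ball then contains $\{Z_n=r_n\}$. The second follows
from \eqref{e:chain} and $f_n(t)\ge tr_n$ on letting $t\to\infty$. By \eqref{e:lower} and
\eqref{e:dich}, both $L_n$ and $\hat R_n$ converge to $I(D)$ along $\{n:r_n\le nD\}$,
a.s.\ on the event that this set is infinite. If $\rho_Q(X_1)$ is a.s.\ constant, the set
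a.s.\ contains every $n$, and the full sequences converge.

In the remaining case we need to know the sign of $r_n-nD$. The required fact is
deduced in \cite{Har} from \cite{Kes,Ber}; for its first assertion see also Hal\'asz
\cite{Hal}. We prove it directly, using the recursion for the maximal partial sum that is
familiar from Garsia's proof of the maximal ergodic theorem \cite{Gar}.

\begin{lem}\label{l:walk}
Let $U$ be a real integrable function of the source with $EU=0$, and let
$V_n:=\sum_{k=0}^{n-1}U\circ\theta^k$. Then $\Prob\{V_n\ge0\text{ i.o.}\}=1$. Unless
$U=0$ a.s., we also have $\Prob\{V_n>0\text{ i.o.}\}>0$.
\end{lem}

\begin{IEEEproof}
Let $M:=\sup_{n\ge0}V_n$, with $V_0=0$. Then $M=(U+M\circ\theta)^+$, so the event
$\{M=\infty\}$ is invariant. If it has probability one, both assertions are clear.
Otherwise $M<\infty$ a.s., the function $\xi:=M-M\circ\theta-U$ is nonnegative, and
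\[ \sum_{k=0}^{n-1}\xi\circ\theta^k=M-M\circ\theta^n-V_n\le M-V_n . \]
Dividing by $n$ and applying Birkhoff's theorem to both sides gives $E\xi=0$. Therefore
\[ V_n=M-M\circ\theta^n\quad\text{a.s.} \]
Let $a:=\essinf M$. Almost surely, for every rational $q>a$ we have $M\circ\theta^n<q$
i.o. So $V_n>0$ i.o., a.s.\ on $\{M>a\}$. This event has positive probability unless $M$
is a.s.\ constant, in which case $U=0$ a.s. Finally, if $\{M=a\}$ has positive probability,
then a.s.\ $M\circ\theta^n=a$ i.o. So $V_n=0$ i.o., a.s.\ on $\{M=a\}$.
\end{IEEEproof}

Suppose now that $\rho_Q(X_1)$ is not a.s.\ constant. Then $D=E\rho_Q(X_1)>0$.
Lemma~\ref{l:walk}, applied to $U=D-\rho_Q(X_1)$ and to $-U$, gives
\[ \Prob\{r_n\le nD\text{ i.o.}\}=1,\qquad \Prob\{r_n>nD\text{ i.o.}\}>0. \]
With \eqref{e:dich}, this proves the three statements in \eqref{e:path} for both $L_n$ and
$\hat R_n$, with limit $I(D)$, and it identifies the indices $N_m$. Both sequences a.s.\
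have lower limit $I(D)<\infty$. With positive probability they have upper limit $\infty$,
and so fail to converge.

\subsubsection{Memoryless codebooks and the value of $D_*$}

In every case we have found that $\bar R_n\to I(D)$, so $R_\infty(\PP,\QQ,D)$ exists and
equals $I(D)$. This proves Theorem~\ref{t:mix} and Proposition~\ref{p:dualmix} with $D_*$
in place of $\Dmin(P,Q)$.

What remains is the usual single-letter identity. If $\mu$ is a distribution on $S^n$
with one-dimensional marginals $\mu_k$, and $\bar\mu:=n^{-1}\sum_k\mu_k$, then
\begin{equation}\label{e:single}
R_n(\mu,Q^n,D)=R(\bar\mu,Q,D).
\end{equation}
To prove ``$\le$'', take $W$ admissible for the right side, and apply its conditional
distribution $W(dy|x)$ independently to each letter of a string with law $\mu$. This
preserves the expected distortion and multiplies the relative entropy by $n$. To prove
``$\ge$'', take $W$ admissible for the left side, and let $W^{(k)}$ be the law of the
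$k$th pair of letters. The average $\bar W$ of the $W^{(k)}$ is admissible for the right
side, and the chain rule and convexity of relative entropy give
\[
H(W\|\mu\times Q^n)\ge\sum_{k=1}^nH(W^{(k)}\|\mu_k\times Q)\ge nH(\bar W\|\bar\mu\times Q).
\]

When $Q_n=Q^n$, \eqref{e:single} gives $\hat R_n=R(P_{X_1^n},Q,D)$ and
$\bar R_n=R(P,Q,D)$. In that case $I=R(P,Q,\cdot)$, and so $D_*=\Dmin(P,Q)$. By
Lemma~\ref{l:lin}, $D_*$ depends on the two processes only through $P$ and $Q$. Hence
$D_*=\Dmin(P,Q)$ for every $\QQ$ satisfying \eqref{e:mix}, which completes the proofs of
Theorem~\ref{t:mix} and Proposition~\ref{p:dualmix}. Theorems~\ref{t:liminf} and
\ref{t:iff} and Proposition~\ref{p:dual} are the case $Q_n=Q^n$, in which
$\Phi(t)=Ef_1(t)$. \hfill\IEEEQED

\end{document}
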